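# Knotted minimal planes in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Abhyankar–Moh–Suzuki theorem, a polynomial embedding of $\mathbb C$ in $\mathbb C^2$ is unknotted. We show that this fails for minimal surfaces: infinitely many knot types occur at infinity on complete embedded minimal planes of finite total curvature in $\mathbb R^4$. The least absolute total curvature of a knotted example is $8\pi$. We also answer a question of Soret and Ville by determining the total curvatures of the minimal planes that are not complex curves.

## 1. Introduction

Let $M\subset\mathbb R^4$ be a complete embedded minimal surface of finite total curvature which is diffeomorphic to $\mathbb R^2$. We call $M$ a *minimal plane*. Every large sphere about the origin cuts $M$ in a knot $K$ of the same type, the *knot at infinity*. We say that $M$ is *knotted* if $K$ is non-trivial. Outside a large ball the pair $(\mathbb R^4,M)$ is $(S^3,K)\times[R,\infty)$, so the group of $K$ is a topological invariant of the pair.

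We recall the description of such surfaces from [CO] (see also [SV1]). The surface $M$ is conformally parametrized by a harmonic polynomial map $F:\mathbb C\to\mathbb R^4$. If $F$ has degree $d$, the total curvature is $-2\pi(d-1)$. In suitable orthonormal coordinates $(X,U,V)\in\mathbb C\times\mathbb R\times\mathbb R$,
$$F=(e+\bar f,\ \operatorname{Re}u,\ \operatorname{Re}v),\qquad 4e'f'+u'^2+v'^2=0,\tag{1}$$
where $e,f,u,v$ are polynomials in $z$, one of $e,f$ has degree $d$, and the other three have smaller degree. Conversely, a map of this form is a proper minimal immersion if $e',f',u',v'$ have no common zero. It parametrizes a minimal plane if it is also injective.

Call $M$ *complex* if it is a complex curve for some orthogonal complex structure on $\mathbb R^4$. A complex minimal plane is unknotted, by the theorem of Abhyankar–Moh [AM] and Suzuki [S]. The connection between this theorem and links at infinity is developed in [NR] and [N]. For compact minimal disks there is no such theorem, since Hass [H] showed that every ribbon knot type bounds an embedded minimal disk in the $4$-ball.

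Soret and Ville [SV1] introduced links at infinity for minimal surfaces. They asked what the minimal embeddings of $\mathbb C$ in $\mathbb R^4$ are, and whether one exists for every total curvature $-2\pi n$ [SV1, Question 1]. The curves $(z,z^{n+1})$ deal with the complex case, so the issue is the non-complex one. They classified the case $n=2$ and gave an example with $n=4$; all these are unknotted. They also observed that certain ends have ribbon knots at infinity, which neither prevents embeddedness nor guarantees it. The scarcity of examples is noted again in [SV3].

**Definition 1.1.** For pairwise coprime positive integers $N,q,p$, the *Lissajous-toric knot* $K(N,q,p)$ is the closed braid
$$\varphi\mapsto\bigl(e^{iN\varphi},\ \cos(p\varphi+\eta),\ \cos q\varphi\bigr)\in S^1\times\mathbb R^2,$$
where the phase $\eta$ is such that the curve is embedded.

Up to mirror image the knot does not depend on $\eta$, and it is ribbon [SV2]. Since $M$ may be reflected, we do not distinguish a knot from its mirror image. We shall prove the following.

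**Theorem 1.2.** *Let $N,q,p$ be pairwise coprime, with $N,q\ge2$ and $p\equiv\pm N\pmod q$. Then $K(N,q,p)$ is the knot at infinity of a minimal plane. These knots have unbounded determinant, so minimal planes give infinitely many topological types of pairs $(\mathbb R^4,M)$.*

For example, the square knot $K(3,4,5)$ and the knot $10_{155}=K(3,5,7)$ occur (these are identified in [SV2]). The second theorem locates the thresholds in total curvature.

**Theorem 1.3.**

*(i) There is a non-complex minimal plane of total curvature $-2\pi n$ if and only if $n\ge2$.*

*(ii) A minimal plane of total curvature greater than $-8\pi$ has trivial knot at infinity. On the other hand, for $\lambda=4/3$ and all small $t>0$, formula (1) with*
$$e=16z^5-20z^3+5z,\qquad f=-t\Bigl(\frac{z^3}{15}+\frac{(\lambda-i)^2z}{20}\Bigr),$$
$$u=\sqrt t\,\bigl(2z^4-(2+i\lambda)z^2\bigr),\qquad v=\sqrt t\,\Bigl(\frac{4\lambda}3z^3-(\lambda-i)z\Bigr)$$
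*defines a knotted minimal plane of total curvature $-8\pi$.*

We first build a knotted harmonic embedding from Chebyshev polynomials, whose double points are computed as in Koseleff and Pecker [KP]. We then add a small term that makes it conformal. In Theorem 1.2 this term dominates far out, and the surface passes through a region modelled on an Enneper-type surface pushed off itself in the fourth dimension. The simplest such desingularization appears in [SV1].

We do not classify minimal planes. In particular, we do not know whether every ribbon knot occurs at infinity.

## 2. Proof of Theorem 1.2

We identify a curve in $S^1\times\mathbb R^2$ with its radial projection to $S^3$. The first lemma is standard (cf. [SV1, §3]).

**Lemma 2.1.** *Let $F$ as in (1) be an embedding. For large $R$, the knot at infinity is the closed $d$-braid $M\cap\{|X|=R\}$, and it is slice. After each non-constant coordinate is divided by a suitable positive number, this braid converges in $C^2$, as $R\to\infty$, to the curve obtained by restricting the leading terms of $X,U,V$ to $|z|=1$.*

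*Proof.* Write $z=re^{i\varphi}$ and $\rho_\tau=|X|^2+\tau(U^2+V^2)$ for $0\le\tau\le1$. Uniformly in $\tau$, we have $\rho_\tau\circ F\sim cr^{2d}$ with $c>0$, and likewise for the derivatives. So for large $R$ each level $\rho_\tau\circ F=R^2$ is a single curve, which after rescaling tends to a round circle in $C^2$. It bounds a disk, so the knot is slice. Radial projection is injective on each hypersurface $\rho_\tau=R^2$, and this gives the isotopy from $\tau=1$ to $\tau=0$. The last assertion follows by rescaling. ∎

To detect knotting we use Fox colourings. The $\mathbb R/\mathbb Z$-colourings of a knot diagram, modulo constants, form a group whose order is the determinant of the knot.

Let $T_n$ be the Chebyshev polynomial, $T_n(\cos\theta)=\cos n\theta$. The *harmonic knot* $H(N,q,p)$ is the real curve $(T_N,T_q,T_p)$, closed up at infinity. By [KP, Theorem 2], $H(3,3n+2,3n+1)$ is the $(2,2n+1)$ torus knot, which has determinant $2n+1$. Permuting the three indices changes the knot at most to its mirror image.

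For coprime $N,q\ge2$, the curve $\varphi\mapsto(e^{iN\varphi},\cos q\varphi)$ in the annulus has only transverse double points. They are the pairs
$$\varphi=s\pm\alpha,\qquad s\in\tfrac\pi q\mathbb Z,\quad \alpha\in\tfrac\pi N\mathbb Z\cap(0,\pi).$$
Call a double point *axial* if $s\in\pi\mathbb Z$. The next lemma is a weak form of the determinant formula for symmetric unions (see [La]).

**Lemma 2.2.** *Let $N,q,p$ be pairwise coprime, with $N,q\geq2$. Suppose a knot $K$ has a diagram on this curve such that, at each non-axial crossing, the strand with the larger value of $\cos p\varphi$ passes over. Then $\det H(N,q,p)$ divides $\det K$.*

*Proof.* The crossings of $K$ are the pairs of distinct angles with $\varphi'\equiv\varphi \pmod{2\pi/N}$ and $\varphi'\equiv-\varphi\pmod{2\pi/q}$. The axial ones are those with $\varphi'\equiv-\varphi\pmod{2\pi}$. The crossings of the diagram $(T_N,T_q)$ of $H$ are the pairs $\cos\varphi\ne\cos\varphi'$ satisfying the same two congruences. So $\varphi\mapsto\cos\varphi$ maps the non-axial crossings of $K$ two-to-one onto the crossings of $H$, and it respects over and under.

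Pull back a colouring of $H$ by this map. The colouring relation holds at the non-axial crossings. At an axial crossing the two strands have the same colour, and it does not jump there. Thus the colouring group of $H$ injects into that of $K$. ∎

We now construct the harmonic embedding. Until the end of the proof of Proposition 2.5, $N,q,k$ are pairwise coprime positive integers with $k>Nq$, and $\eta=\pi/2q$. We allow $N=1$ and $q=1$.

Put $S_n=T_n/n$. Two distinct points have the same image under $T_N$ exactly when they can be written
$$z=\cos(\theta+\alpha),\quad z'=\cos(\theta-\alpha),\qquad \alpha\in\tfrac\pi N\mathbb Z\cap(0,\pi),\quad\theta=x+iy\notin\pi\mathbb Z.\tag{2}$$
The points $\cos\alpha$ are the zeros of $T_N'$, and they are simple. Writing $\Delta g=g(z')-g(z)$, we have
$$\Delta S_n=\frac2n\sin n\theta\,\sin n\alpha,\qquad S_n'(\cos\alpha)=\frac{\sin n\alpha}{\sin\alpha}.\tag{3}$$

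**Lemma 2.3.** *There are polynomials $e,u,v$ of degrees $N,k,q$, whose leading coefficients have arguments $0,\eta,0$, such that $e'$ divides $u'^2+v'^2$ and $G=(e,\operatorname{Re}u,\operatorname{Re}v)$ is an injective immersion.*

*Proof.* If $N=1$, take $z$, $e^{i\eta}z^k$ and $z^q$. Suppose $N\geq2$. Since $k>Nq$ and $N\nmid k$, there is an $l$ with $0<l<k$ and $l\equiv-k\pmod{2Nq}$. Let $w$ be a real polynomial of degree at most $N-1$ such that, for each $\alpha$ in (2),
$$w'(\cos\alpha)=\operatorname{sign}(\sin k\alpha)\,|S_q'(\cos\alpha)|.$$
These values are non-zero. For small $\varepsilon>0$ put
$$e=T_N,\qquad u=e^{i\eta}(S_k+S_l)+i\varepsilon w,\qquad v=\varepsilon S_q.$$
Since $\sin l\alpha=-\sin k\alpha$, formula (3) gives $u'=\pm iv'\neq0$ at every zero of $e'$. Hence $e'$ divides $u'^2+v'^2$, and $G$ is an immersion.

Suppose $G(z)=G(z')$ with $z,z'$ as in (2). We have
$$\Delta\operatorname{Re}v=\frac{2\varepsilon}q\sin q\alpha\,\sin qx\,\cosh qy,$$
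so $x\in\frac\pi q\mathbb Z$. Then $lx\equiv-kx\pmod{2\pi}$, and (3) gives
$$\Delta\operatorname{Re}u=2\sin k\alpha\,\bigl(P\cos\eta\,\sin kx-Q\sin\eta\,\cos kx\bigr)-\varepsilon\operatorname{Im}\Delta w,$$
where
$$P=\frac{\cosh ky}k+\frac{\cosh ly}l,\qquad Q=\frac{\sinh ky}k-\frac{\sinh ly}l.$$
Note that $|Q|<P$, and that $Q>0$ for $y>0$. Also $|\Delta w|\le CP$ for a constant $C$, because $\deg w<k$.

If $x\notin\pi\mathbb Z$, the distance from $kx$ to $\pi\mathbb Z$ is at least $\pi/q=2\eta$. The bracket then has absolute value at least $P\sin\eta$, so $\Delta\operatorname{Re}u\neq0$ when $\varepsilon$ is small.

Now let $x\in\pi\mathbb Z$. The substitutions $(\theta,\alpha)\mapsto(\theta-\pi,\pi-\alpha)$ and $\theta\mapsto-\theta$ only interchange $z$ and $z'$. We may therefore assume $\theta=iy$ with $y>0$. Then $z'=\bar z$ and
$$\Delta\operatorname{Re}u=-2\bigl(Q\sin\eta\,\sin k\alpha+\varepsilon\operatorname{Im}w(z')\bigr).$$
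We have $\operatorname{Im}w(z')=w'(\cos\alpha)\,y\sin\alpha+O(y^3)$. So the two terms have the same sign for $0<y\le y_0$, where $y_0$ is independent of $\varepsilon$. For $y\geq y_0$ the ratio $Q/P$ is bounded below, so the first term dominates when $\varepsilon$ is small. Again $\Delta\operatorname{Re}u\ne0$, a contradiction. ∎

Next we treat the Enneper-type models. Put $m=2k-N$. For $A,B\ge0$ with $A+B=1$, define
$$E_{A,B}(z)=\bigl(Az^N-Be^{-2i\eta}\bar z^{\,m},\ \operatorname{Re}(e^{i\eta}z^k),\ \operatorname{Re}z^q\bigr).$$

**Lemma 2.4.** *If $k\equiv N\pmod q$, then $E_{A,B}$ is injective on $\mathbb C$ and is an immersion on $\mathbb C\setminus\{0\}$. The image of the unit circle projects radially to a knot in $S^3$ whose type is independent of $(A,B)$.*

*Proof.* Since $N+m=2k$, the coordinates of $E_{A,B}(re^{i\varphi})$ satisfy
$$|X|^2+4AB\,U^2=(Ar^N+Br^m)^2.\tag{4}$$
The right side has positive derivative for $r>0$. So two points with the same image have the same modulus, and a vector in the kernel of the differential is tangent to a circle $|z|=r$. Now $\partial X/\partial\varphi$ can vanish only where $\cos(k\varphi+\eta)=0$, and there $\partial U/\partial\varphi\ne0$. Hence $E_{A,B}$ is an immersion for $r>0$.

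Suppose the points $re^{i(s\pm\alpha)}$, with $r>0$ and $0<\alpha<\pi$, have the same image. Then
$$Ar^Ne^{2i(ks+\eta)}\sin N\alpha+Br^m\sin m\alpha=0,\tag{5}$$
$$\sin(ks+\eta)\sin k\alpha=0,\qquad\sin qs\,\sin q\alpha=0.$$
We cannot have $\sin k\alpha=\sin q\alpha=0$, since $k$ and $q$ are coprime. We cannot have $\sin(ks+\eta)=\sin qs=0$, since $\eta\notin\frac\pi q\mathbb Z$. Two cases remain.

- Suppose $\sin(ks+\eta)=\sin q\alpha=0$. As $m\equiv N\pmod{2q}$, we have $\sin m\alpha=\sin N\alpha\neq0$. This contradicts (5).
- Suppose $\sin k\alpha=\sin qs=0$. Then $\sin m\alpha=-\sin N\alpha\ne0$, and (5) forces $e^{2i(ks+\eta)}=1$. This has already been excluded.

Thus $E_{A,B}$ is injective. By (4), the image of the unit circle lies on the hypersurface $|X|^2+4ABU^2=1$, which radial projection embeds in $S^3$. Varying $(A,B)$ therefore gives an isotopy of knots. ∎

**Proposition 2.5.** *If $k\equiv N\pmod q$, there is a non-complex minimal plane of degree $2k-N$ whose knot at infinity is $\bigl(e^{iN\varphi},\cos(k\varphi+\eta),\cos q\varphi\bigr)$.*

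*Proof.* Take $e,u,v$ from Lemma 2.3, and let $f$ be a polynomial with $f'=-(u'^2+v'^2)/4e'$. It has degree $m>k$, and its leading coefficient is $-be^{2i\eta}$ with $b>0$. For $t>0$ the map
$$F_t=(e+t\bar f,\ \sqrt t\operatorname{Re}u,\ \sqrt t\operatorname{Re}v)$$
has the form (1). It is an immersion, since $u'\ne0$ at the zeros of $e'$. It is injective if and only if $G_t=(e+t\bar f,\operatorname{Re}u,\operatorname{Re}v)$ is injective. We claim that this is so for small $t$.

We use the following elementary fact. If maps converge in $C^1$ near a point at which the limit is an immersion, then eventually they are all injective on one fixed neighbourhood of that point.

Suppose $t_j\to0$ and $G_{t_j}(z_j)=G_{t_j}(z_j')$, with $z_j\neq z_j'$ and $r_j=|z_j|\ge|z_j'|$. We pass to subsequences freely. If $r_j$ is bounded, then $z_j$ and $z_j'$ converge. Their limits agree because $G$ is injective, and this contradicts the fact just stated.

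If $r_j\to\infty$, substitute $z=r_j\zeta$. Divide the first coordinate by $ar_j^N+t_jbr_j^m$, where $a$ is the leading coefficient of $e$. Divide the other two by suitable positive multiples of $r_j^k$ and $r_j^q$. The resulting maps converge in $C^1$ on compact sets to some $E_{A,B}$. The points $z_j/r_j$ converge to a point of the unit circle. By Lemma 2.4 the points $z_j'/r_j$ have the same limit, and $E_{A,B}$ is an immersion there. This is the same contradiction, so the claim holds.

For fixed small $t$, the limit curve of Lemma 2.1 is the embedded curve $E_{0,1}(S^1)$, so this is the knot at infinity. By Lemma 2.4 it is isotopic to $E_{1,0}(S^1)$, which is the stated knot.

Finally, for a complex curve the components of $\partial F/\partial z$ span a space of dimension at most two. Here $f',u',v'$ have three different degrees, so the plane is not complex. ∎

To prove Theorem 1.2, choose $k>Nq$ with $k\equiv\pm p\pmod{2Nq}$, taking the sign for which $k\equiv N\pmod q$. Apply Proposition 2.5. At the crossing $s\pm\alpha$ of the resulting knot, over and under are decided by the sign of
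$$\sin(ks+\eta)\sin k\alpha=\sin(ps\pm\eta)\sin p\alpha.$$
So the knot has the diagram of $K(N,q,p)$ with phase $\pm\eta$.

At a non-axial crossing this sign is that of $\sin ps\,\sin p\alpha$, so Lemma 2.2 applies. For $(N,q,p)=(3n+2,3,3n+1)$ we have $p\equiv-N\pmod 3$, and the determinant is a multiple of $2n+1$. The determinant depends only on the knot group, so infinitely many topological types of pairs occur. ∎

## 3. Proof of Theorem 1.3

**Total curvatures.** If $n\le1$, then $\partial F/\partial z$ has degree at most one. Conformality then says that its coefficients span a totally isotropic subspace of $\mathbb C^4$, so $M$ is complex.

For $n\ge2$, apply Proposition 2.5 with $q=1$. The degree $2k-N$ takes the values

- $3,5,7,\dots$ for $N=1$ and $k\ge2$;
- $4,8,12,\dots$ for $N=2$ and odd $k\ge3$;
- $6,10,14,\dots$ for $N=4$ and odd $k\ge5$.

Every degree $n+1\ge3$ occurs, which proves (i).

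**The example.** We rescale as in Proposition 2.5. Up to additive constants, the map in (ii) becomes $G_t=(T_5+t\bar f,\operatorname{Re}u,\operatorname{Re}v)$, where now
$$u=S_4-i\lambda S_2,\qquad v=\lambda S_3+iS_1,\qquad f=-\frac{z^3}{15}-\frac{(\lambda-i)^2z}{20}.$$
Direct multiplication gives
$$u'^2+v'^2=(16z^4-12z^2+1)\bigl(4z^2+(\lambda-i)^2\bigr)=-4T_5'f'.$$
Also $v'\neq0$ on the real axis, which contains the zeros of $T_5'$. So the map in (ii) is a minimal immersion of degree $5$, and $G_0$ is an immersion.

*The map $G_0$ is injective.* Take $z,z'$ as in (2) with $N=5$. Put
$$\sigma=-\cos5\alpha=\pm1,\qquad\Lambda=2\sigma\lambda\cos\alpha.$$
Then $\sin4\alpha=\sigma\sin\alpha$ and $\sin3\alpha=\sigma\sin2\alpha$. Since $|2\cos\alpha|=(\sqrt5\pm1)/2$, we have $3/4<|\Lambda|<9/4$. By (3), the equations $\Delta\operatorname{Re}u=\Delta\operatorname{Re}v=0$ become
$$\cos2x\,(\sin2x+\Lambda a)=0,\qquad\Lambda\sin3x=b\cos x,$$
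where
$$a=\frac{\sinh2y}{\cosh4y},\qquad b=\frac{3\sinh y}{\cosh3y}.$$
From $\cosh4y=1+2\sinh^22y$ and $\cosh3y=\cosh y\,(1+4\sinh^2y)$ we get $|a|\le1/\sqrt8$ and $|b|\le3/4$.

If $\cos2x=0$, then $|\sin3x|=|\cos x|\ne0$, so $|\Lambda|=|b|\le3/4$. This is false, so $\sin2x=-\Lambda a$. If $y=0$, then $\sin2x=\sin3x=0$ and $\theta\in\pi\mathbb Z$, which is excluded.

Thus $y\ne0$, so $ab>0$ and $\cos x\neq0$. Multiplying the two equations gives $2\sin x\sin3x=-ab$. With $c=\cos2x$, this reads
$$(1-c)(1+2c)=-ab,\qquad 0<ab<3/10.$$
It follows that $-3/5<c<-1/2$, so $|\sin2x|>4/5$. But $|\sin2x|=|\Lambda a|<9/(4\sqrt8)<4/5$, a contradiction.

*The map $G_t$ is injective for small $t$.* Suppose not, and take $t_j,z_j,z_j',r_j$ as in Proposition 2.5. As there, bounded $r_j$ is impossible, so let $r_j\to\infty$. Put $z=r_j\zeta$, and divide the coordinates by $16r_j^5$, $2r_j^4$ and $\frac43\lambda r_j^3$. The maps converge to $(\zeta^5,\operatorname{Re}\zeta^4,\operatorname{Re}\zeta^3)$.

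This limit is an immersion for $\zeta\ne0$. So the rescaled points $\zeta_j,\zeta_j'$ converge to two distinct points of the unit circle with the same image. Write them as $e^{i(s\pm\alpha)}$. Then $\sin5\alpha=0$ and $\sin4s=\sin3s=0$, so $s\in\pi\mathbb Z$. After renaming $\alpha$, the limits are $e^{i\alpha}$ and $e^{-i\alpha}$, with $\alpha\in\frac\pi5\mathbb Z\setminus\pi\mathbb Z$.

Split each of the rescaled functions $\operatorname{Re}X,U,V$ into its even part $g^+$ and its odd part $g^-$ under conjugation of $\zeta$. The even parts converge in $C^1$ to $\operatorname{Re}\zeta^5$, $\operatorname{Re}\zeta^4$, $\operatorname{Re}\zeta^3$. The odd parts are, respectively,
$$O(r_j^{-4}),\qquad\frac\lambda2\,r_j^{-2}\operatorname{Im}\zeta^2,\qquad-\frac3{4\lambda}\,r_j^{-2}\operatorname{Im}\zeta.$$
Let $\omega_j$ be the complex conjugate of $\zeta_j'$, and write $\omega_j=\zeta_je^{\rho_j+i\tau_j}$ with $\rho_j,\tau_j\to0$. For each of the three functions,
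$$g^+(\omega_j)-g^+(\zeta_j)=g^-(\omega_j)+g^-(\zeta_j).$$
Divide by $|\rho_j|+|\tau_j|+r_j^{-2}$ and pass to a subsequence. The correspondingly normalized vector $(\rho_j,\tau_j,r_j^{-2})$ tends to a non-zero vector $(\rho,\tau,\kappa)$ satisfying
$$\rho=0,\qquad-4\tau\sin4\alpha=\lambda\kappa\sin2\alpha,\qquad-3\tau\sin3\alpha=-\frac{3\kappa}{2\lambda}\sin\alpha.$$
With $\sigma$ as above, the last two equations say $2\sigma\tau=-\lambda\kappa\cos\alpha$ and $4\lambda\sigma\tau\cos\alpha=\kappa$. Hence $\kappa(1+2\lambda^2\cos^2\alpha)=0$, and $\kappa=\tau=0$. This is a contradiction.

*The plane is knotted.* The limit curve of Lemma 2.1 is $(e^{5i\varphi},\cos4\varphi,\cos3\varphi)$. Its projection $(e^{5i\varphi},\cos3\varphi)$ has only transverse double points, and $\cos4\varphi$ separates the two strands at the non-axial ones. So the knot at infinity satisfies the hypothesis of Lemma 2.2 with $(N,q,p)=(5,3,4)$. Since $H(5,3,4)$ is a trefoil, the determinant is divisible by $3$. The knot is therefore non-trivial.

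**Degree at most four.** Let $F$ parametrize a minimal plane of degree $d\le4$. We must show that its knot $K$, which is slice, is trivial. We use the following classical facts (see [BZ]):

- the determinant of a slice knot is an odd square;
- a non-trivial torus knot has non-zero signature, so it is not slice;
- a knot of bridge number at most two and determinant one is trivial.

A real linear change of $(U,V)$ changes the braid of Lemma 2.1 at most to its mirror image. Make such a change so that $q=\deg V$ is the least degree of a non-trivial real combination of $U$ and $V$. Put $p=\deg U$, so that $q\le p<d$ (the case $d=1$ is a flat plane).

If $V$ is constant, the braid is a simple closed curve in an annulus, and $K$ is trivial. Otherwise $V$ has exactly $q$ local maxima on the braid. Embedding $S^1\times\mathbb R^2$ in $\mathbb R^3$ by $(e^{i\psi},U,V)\mapsto(e^{U+i\psi},V)$ shows that $K$ has bridge number at most $q$. We may thus assume $q\geq2$.

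Suppose $p=q$. By the choice of $q$, the leading coefficients of $u$ and $v$ are independent over $\mathbb R$. After a further linear change, the limit curve is $(e^{id\varphi},e^{ip\varphi})$. For $(d,p)=(3,2)$ or $(4,3)$ this is a non-trivial torus knot, which is impossible. For $(d,p)=(4,2)$ it runs twice around an unknot. Then $K$ is a closed $2$-braid in an unknotted solid torus, hence a torus knot, hence trivial.

There remains the case $(d,p,q)=(4,3,2)$. We may take the limit curve to be $(e^{4i\varphi},\cos3\varphi,h(\varphi))$, with $h(\varphi)=\cos(2\varphi+\varphi_0)$. Project by forgetting $V$. Over $0\le\varphi\le\pi/2$, the four strands $\varphi+j\pi/2$ (for $j=0,\dots,3$) have $U$-coordinates
$$\cos3\varphi,\quad\sin3\varphi,\quad-\cos3\varphi,\quad-\sin3\varphi,$$
and $V$-coordinates $(-1)^jh(\varphi)$. So $K$ is the closure of a braid
$$\prod_{i=1}^3\sigma_2^{\pm1}\sigma_1^{a_i}\sigma_3^{b_i},\qquad a_i,b_i=\pm1.$$
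The crossings $\sigma_1^{a_i}\sigma_3^{b_i}$ lie at $\varphi_i=\pi/12,\ \pi/4,\ 5\pi/12$. Comparing the $V$-coordinates of the rising and falling strands gives, up to one overall sign,
$$a_i=-b_i=\operatorname{sign}\bigl((-1)^ih(\varphi_i)\bigr)\qquad\text{whenever }h(\varphi_i)\neq0.$$
The three numbers $(-1)^ih(\varphi_i)$ have sum zero, and at most one of them vanishes. So both $(1,-1)$ and $(-1,1)$ occur among the pairs $(a_i,b_i)$. Call the remaining pair $(a,b)$.

Form the Goeritz form on the three regions $x_i$ between the first two strands and the three regions $x_i'$ between the last two. With suitable numbering and signs $c_i=\pm1$, it is
$$\begin{aligned}\mathcal G={}&(x_1-x_2)^2-(x_2-x_3)^2+a(x_1-x_3)^2\\&-(x_1'-x_2')^2+(x_2'-x_3')^2+b(x_1'-x_3')^2+\sum_ic_i(x_i-x_i')^2.\end{aligned}$$
The determinant of $K$ is $|\det\mathcal G|$ on the sublattice $x_2=0$.

Put $n_i=x_i-x_i'$, $s=x_1-x_3$ and $\delta=n_1-n_3$. Then $x_3,\delta,s,n_3,n_2$ are integral coordinates on this sublattice, and $x_3$ occurs in $\mathcal G$ only in the term $2x_3\delta$. We may therefore discard $x_3$ and set $\delta=0$ without changing $|\det\mathcal G|$. What remains is
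$$(a+b)s^2+2s(n_3-n_2)+(c_1+c_3)n_3^2+c_2n_2^2.$$
Hence
$$\det K=\bigl|(a+b)(c_1+c_3)c_2-c_2-(c_1+c_3)\bigr|\le7.$$
As $\det K$ is an odd square, it equals $1$. As $K$ has bridge number at most two, it is trivial. This completes the proof of (ii). ∎

## Bibliography

[AM] S. S. Abhyankar and T.-T. Moh, Embeddings of the line in the plane, J. Reine Angew. Math. **276** (1975), 148–166.

[BZ] G. Burde and H. Zieschang, *Knots* (de Gruyter, 1985).

[CO] S.-S. Chern and R. Osserman, Complete minimal surfaces in euclidean $n$-space, J. Analyse Math. **19** (1967), 15–34.

[H] J. Hass, The geometry of the slice-ribbon problem, Math. Proc. Cambridge Philos. Soc. **94** (1983), 101–108.

[KP] P.-V. Koseleff and D. Pecker, Chebyshev knots, J. Knot Theory Ramifications **20** (2011), 575–593; arXiv:0812.1089.

[La] C. Lamm, Symmetric unions and ribbon knots, Osaka J. Math. **37** (2000), 537–550.

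[N] W. D. Neumann, Complex algebraic plane curves via their links at infinity, Invent. Math. **98** (1989), 445–489.

[NR] W. D. Neumann and L. Rudolph, Unfoldings in knot theory, Math. Ann. **278** (1987), 409–439; corrigendum, **282** (1988), 349–351.

[S] M. Suzuki, Propriétés topologiques des polynômes de deux variables complexes, et automorphismes algébriques de l'espace $\mathbb C^2$, J. Math. Soc. Japan **26** (1974), 241–257.

[SV1] M. Soret and M. Ville, Minimal surfaces in $\mathbb R^4$ and their links at infinity, arXiv:1412.0601.

[SV2] M. Soret and M. Ville, Lissajous-toric knots, arXiv:1610.04418.

[SV3] M. Soret and M. Ville, Minimal tori in $\mathbb R^4$, arXiv:2507.12914.
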